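\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\punkt}[1]{\bigskip\centerline{\large\bf #1}\medskip\par\noindent}
\newcommand{\stm}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\prf}[1]{\par\medskip\noindent{\sc #1}\ }
\newcommand{\RP}{{\bf R}^+}
\newcommand{\cA}{{\cal A}}
\begin{document}
\title{A Short Proof of the Splitting Theorem\\ for Volterra Operators
with Degenerate Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rychkov proved that, under a doubling condition on one weight, a Volterra
operator with kernel $\sum_{k=0}^n a_k(x)t^k$ is bounded between weighted
$L_2$ spaces on $(0,\infty)$ exactly when each of its $n+1$ terms is bounded.
We give a short elementary proof. Averaging the Lagrange interpolation formula
over its nodes produces an explicit test function which isolates any chosen
coefficient $a_k$. With a different placement of the nodes, the same
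construction proves Rychkov's later $L_p\to L_q$ theorem.
\end{abstract}

\punkt{Introduction}
A classical question asks for which weights $u,v$ the inequality
$$
\left\|v(x)\int_0^x A(x,t)f(t)\,dt\right\|_{L_q(0,\infty)}
\le C\|uf\|_{L_p(0,\infty)}
\eqno (1)
$$
is true for all $f$. For $A=1$ and $p=q$ it was answered by Talenti, Tomaselli
and Muckenhoupt \cite{Tal,Tom,Muc}; for $p\le q$ see \cite{Bra,Maz}. The kernels
$(x-t)^\alpha$, $\alpha>0$, were treated by Mart\'{\i}n-Reyes and Sawyer
\cite{MRS} and by Stepanov \cite{Ste}, and wide classes of nonnegative kernels
by Oinarov \cite{Oin}.

Rychkov \cite{R1} considered, for $p=q=2$, the kernels
$A(x,t)=\sum_{k=0}^na_k(x)t^k$, which may change sign. He showed that when
$u^{-2}$ is doubling, (1) cannot hold merely through cancellation between the
terms. His proof uses the spacing of zeros of orthogonal polynomials, an
extremal problem, the geometry of $L_2$ and induction on $n$. In \cite{R2} he
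gave a shorter proof, the simplest we know of, which covers
$1<p\le q\le\infty$ and a weaker condition on $u$. It uses Hahn--Banach duality,
polynomials of best approximation in a weighted $L_{p'}$ space, an estimate for
the location of their zeros, and again induction on $n$.

In both papers, (1) is tested on a function supported in $[0,r]$ whose moments
of orders $1,\dots,n$ vanish, and nearly all the work goes into finding such a
function with a controlled norm. We keep the idea of prescribing moments, but
we write the function down. The construction needs only the Lagrange formula and
Fubini's theorem, and it isolates every coefficient $a_k$ directly. No duality,
extremal polynomials or induction on $n$ are involved. Averaging a pointwise
formula to get an integral one is a familiar device; it underlies Sobolev's
integral representation, for example.

Section 1 states the theorems. Section 2 constructs the test function and
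recalls the Hardy inequality. Section 3 proves the theorem of \cite{R1}, and
then shows what to change to obtain that of \cite{R2}.

\punkt{1. The splitting theorem}
Let $\RP=(0,\infty)$ and $\|\cdot\|_p=\|\cdot\|_{L_p(\RP)}$. All functions are
measurable and finite almost everywhere. Fix an integer $n\ge1$, weights
$u,v\ge0$, and real or complex functions $a_0,\dots,a_n$ on $\RP$. Put
$$
\cA=\sum_{k=0}^n\cA_k,\qquad (\cA_kf)(x)=a_k(x)\int_0^xt^kf(t)\,dt .
$$
We write $\|\cA\|$ for the least $C\in[0,\infty]$ such that
$$
\|v\cA f\|_2\le C\|uf\|_2\quad\mbox{whenever }\|uf\|_2<\infty,
\eqno (1.1)
$$
and define $\|\cA_k\|$ in the same way. Finally, let
$$
S_k=\sup_{r>0}\|a_kv\|_{L_2(r,\infty)}\,\|x^ku^{-1}\|_{L_2(0,r)} .
$$

As in \cite{R1}, a positive locally integrable function $w$ on $\RP$ belongs to
the class $B_\delta$, $\delta\ge0$, if there is a constant $D\ge1$ such that
$$
\int_\Delta w\,dx\le D\int_{\frac12\Delta}w\,dx
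\eqno (1.2)
$$
for all bounded intervals $\Delta\subset\RP$ with $|\Delta|\ge\delta$. Here
$\frac12\Delta$ is the middle half of $\Delta$. Taking $\Delta=(0,b)$ shows that
$w$ is integrable up to the origin. Hence, if $u^{-2}\in B_\delta$ and
$\|uf\|_2<\infty$, all the integrals defining $\cA_kf$ converge absolutely.

The following statement combines Theorems 1.1 and 1.1$'$ of \cite{R1}.

\stm{Theorem 1.1.}{\it Suppose that $u^{-2}\in B_\delta$, where $\delta\ge0$.
When $\delta>0$, suppose also that $a_kv\in L_2(0,r)$ for all $r>0$ and
$0\le k\le n-1$. Then the following are equivalent:

{\rm (i)} $\|\cA\|<\infty$;

{\rm (ii)} $\|\cA_k\|<\infty$ for $k=0,\dots,n$;

{\rm (iii)} $S_k<\infty$ for $k=0,\dots,n$.}

\stm{Remark 1.} The norm estimate of \cite[Remark 1]{R1} is obtained here in
the form
$$
\tfrac12\|\cA\|\le\sum_{k=0}^nS_k\le c(n,D)\|\cA\|+3\sum_{k=0}^{n-1}R_k,
\eqno (1.3)
$$
where $R_k=\|a_kv\|_{L_2(0,r_0)}\|x^ku^{-1}\|_{L_2(0,r_0)}$ and $r_0=6^n\delta$.
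In particular, $R_k=0$ if $\delta=0$.

\stm{Remark 2.} The proof uses (1.2) only for intervals of the form $(0,b)$.

\medskip
The next theorem shows that the shortness of the argument owes nothing to the
exponent $2$ or to the strength of (1.2). Its case $\delta=0$ is
\cite[Theorem 2.1]{R2}. It is not needed for Theorem 1.1. In it, and in its
proof, $\|\cA\|$ and $\|\cA_k\|$ refer to the inequality
$\|v\cA f\|_q\le C\|uf\|_p$, and
$$
S_k=\sup_{r>0}\|a_kv\|_{L_q(r,\infty)}\,\|x^ku^{-1}\|_{L_{p'}(0,r)},
\qquad \frac1p+\frac1{p'}=1 .
$$

\stm{Theorem 1.2.}{\it Let $1<p\le q\le\infty$ and $u^{-1}\in L_{p'}(0,r)$ for
all $r>0$. Suppose that for some $D\ge1$ and $\delta\ge0$
$$
\int_0^{2s}x^{(n-1)p'}u^{-p'}dx\le D\int_0^{s}x^{(n-1)p'}u^{-p'}dx,
\qquad s\ge\delta .
\eqno (1.4)
$$
When $\delta>0$, suppose also that $a_kv\in L_q(0,r)$ for all $r>0$ and
$0\le k\le n-1$. Then {\rm (i), (ii), (iii)} are equivalent. If $\delta=0$, then
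$\|\cA\|$ and $\sum_kS_k$ are comparable, with constants depending only on
$n,D,p,q$.}

\punkt{2. Auxiliary results}
Call open intervals $J_0,\dots,J_n$ with endpoints in $\RP$ {\it separated} if
$$
2\sup J_{j+1}\le\inf J_j,\qquad j=0,\dots,n-1 .
$$
Points $s,t$ from two different intervals then satisfy $s+t\le3|s-t|$. We write
$\delta_{mk}$ for the Kronecker symbol. The first lemma supplies the test
function.

\stm{Lemma 2.1.}{\it Let $J_0,\dots,J_n$ be separated, and let $\rho_j\ge0$
vanish outside $J_j$ and have integral $1$. For each $k\in\{0,\dots,n\}$ there
is a real function $f$ on $\RP$ such that
$$
|f(t)|\le3^nt^{-k}\sum_{j=0}^n\rho_j(t),\qquad
\int_0^\infty t^mf(t)\,dt=\delta_{mk},\quad m=0,\dots,n .
$$}

\prf{Proof.} For $\tau=(t_0,\dots,t_n)\in J_0\times\dots\times J_n$, let
$\ell_j(\tau)$ be the coefficient of $z^k$ in
$$
L_j(z)=\prod_{i\ne j}\frac{z-t_i}{t_j-t_i}.
$$
The Lagrange formula gives $z^m=\sum_jt_j^mL_j(z)$ for $m\le n$, so
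$$
\sum_{j=0}^nt_j^m\,\ell_j(\tau)=\delta_{mk}.
\eqno (2.1)
$$
Moreover, $|\ell_j(\tau)|$ is the coefficient of $z^k$ in
$\prod_{i\ne j}(z+t_i)/|t_j-t_i|$. All coefficients of this polynomial are
positive, so evaluating it at $z=t_j$ gives
$$
|\ell_j(\tau)|\,t_j^k\le\prod_{i\ne j}\frac{t_j+t_i}{|t_j-t_i|}\le3^n .
\eqno (2.2)
$$
Set $f=0$ outside the intervals, and
$$
f(t_j)=\rho_j(t_j)\int\ell_j(\tau)\prod_{i\ne j}\rho_i(t_i)\,dt_i,
\qquad t_j\in J_j .
$$
The bound for $f$ follows from (2.2). To get the moments, multiply (2.1) by
$\rho_0(t_0)\cdots\rho_n(t_n)$ and integrate over $\tau$. By Fubini's theorem
the $j$-th term becomes $\int_{J_j}t^mf(t)\,dt$. $\square$

\medskip
The second lemma is the classical Hardy inequality \cite{Tal,Tom,Muc}, on which
\cite{R1} also relies. We include the standard argument, as in \cite{Muc}, so
that the proof of Theorem 1.1 is self-contained.

\stm{Lemma 2.2.}{\it If $u^{-1}\in L_2(0,r)$ for all $r>0$, then
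$S_k\le\|\cA_k\|\le2S_k$.}

\prf{Proof.} Testing on $f=t^ku^{-2}\chi_{(0,r)}$ gives the first inequality.
For the second, let $S_k<\infty$ and put $\Omega(x)=\int_0^xt^{2k}u^{-2}dt$,
$T(x)=\int_x^\infty|a_kv|^2dt$, so that $T\Omega\le S_k^2$. Since
$\int_0^x\Omega'\Omega^{-1/2}dt=2\Omega(x)^{1/2}$, the Cauchy--Schwarz
inequality gives
$$
\Big|\int_0^xt^kf\,dt\Big|^2\le2\Omega(x)^{1/2}\int_0^x|uf|^2\Omega^{1/2}dt .
$$
Multiply by $|a_k(x)v(x)|^2$, integrate in $x$ and change the order of
integration. We obtain $\|v\cA_kf\|_2^2\le4S_k^2\|uf\|_2^2$, because
$$
\int_t^\infty|a_kv|^2\Omega^{1/2}dx
\le S_k\int_{\{x>t:\ T(x)>0\}}(-T')\,T^{-1/2}dx
=2S_kT(t)^{1/2}\le\frac{2S_k^2}{\Omega(t)^{1/2}}.\quad\square
$$

\punkt{3. Proofs of the theorems of Section 1}
{\sc Proof of Theorem 1.1.} Lemma 2.2 and the triangle inequality give
(iii)$\Leftrightarrow$(ii)$\Rightarrow$(i) and the left half of (1.3). Now
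assume (i).

\medskip
{\it Step 1: testing.} Let $0\le k\le n$, let $J_0,\dots,J_n\subset(0,r)$ be
separated, and put $N_j=\|x^ku^{-1}\|_{L_2(J_j)}$. Take $f$ from Lemma 2.1 with
$\rho_j=N_j^{-2}t^{2k}u^{-2}\chi_{J_j}$. The moment conditions say that
$$
(\cA f)(x)=a_k(x)\quad\mbox{for }x>r .
$$
Also $\|ut^{-k}\rho_j\|_2=1/N_j$, so $\|uf\|_2\le3^n\sum_j1/N_j$. Thus (1.1)
yields
$$
\|a_kv\|_{L_2(r,\infty)}\le3^n\|\cA\|\sum_{j=0}^n\frac1{N_j}.
\eqno (3.1)
$$

{\it Step 2: choice of the intervals.} Let $W(b)=\int_0^bu^{-2}dx$. For
$b\ge\delta$, condition (1.2) gives
$$
W(b)\le D\int_{b/4}^{3b/4}u^{-2}dx\le D\,W(3b/4).
\eqno (3.2)
$$
As $(4/3)^7>6$, it follows that $W(6b)\le D^7W(b)$ for $b\ge\delta$.

Given a positive $r\ge r_0=6^n\delta$, put $b_j=6^{-j}r$ and
$J_j=(b_j/4,\,3b_j/4)$ for $j=0,\dots,n$. These intervals are separated and lie
in $(6^{-n-1}r,\,r)$. Since $b_j\ge\delta$,
$$
W(r)\le D^{7j}W(b_j)\le D^{7j+1}\int_{J_j}u^{-2}dx
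\le D^{8n}\int_{J_j}u^{-2}dx .
$$
Therefore
$$
\|x^ku^{-1}\|_{L_2(0,r)}\le r^kW(r)^{1/2}\le6^{n(n+1)}D^{4n}N_j ,
$$
and (3.1) gives, with $M=(n+1)3^n6^{n(n+1)}D^{4n}$,
$$
\|a_kv\|_{L_2(r,\infty)}\|x^ku^{-1}\|_{L_2(0,r)}\le M\|\cA\|,
\qquad r\ge r_0,\quad k=0,\dots,n .
\eqno (3.3)
$$
If $\delta=0$, this is already (iii) together with the right half of (1.3).

\medskip
{\it Step 3: small $r$ when $\delta>0$.} We finish as in \cite{R1}. For $k<n$
and $r<r_0$, the left side of (3.3) is at most
$$
\big(\|a_kv\|_{L_2(0,r_0)}+\|a_kv\|_{L_2(r_0,\infty)}\big)
\|x^ku^{-1}\|_{L_2(0,r_0)}\le R_k+M\|\cA\| .
$$
Hence $S_k\le R_k+M\|\cA\|<\infty$ for $k<n$. Finally,
$\cA_n=\cA-\sum_{k<n}\cA_k$, so by Lemma 2.2
$$
S_n\le\|\cA_n\|\le\|\cA\|+2\sum_{k<n}S_k<\infty .
$$
This proves (iii), and (1.3) with $c(n,D)=3nM+1$. $\square$

\prf{Proof of Theorem 1.2.} In place of Lemma 2.2 we use its known form for
$1<p\le q\le\infty$, namely $S_k\le\|\cA_k\|\le c(p,q)S_k$; see \cite{Bra} and
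\cite[\S1.3.1]{Maz}. As above, it is enough to assume (i) and to bound $S_k$ for
$k<n$, since $S_n$ is then bounded by subtraction.

Fix $k<n$ and put $\omega=x^{kp'}u^{-p'}$, $\Omega(s)=\int_0^s\omega\,dx$.
Repeat Step 1 with $N_j=\|x^ku^{-1}\|_{L_{p'}(J_j)}$ and
$\rho_j=N_j^{-p'}\omega\chi_{J_j}$. Again $\|ut^{-k}\rho_j\|_p=1/N_j$, so for
any separated intervals in $(0,r)$
$$
\|a_kv\|_{L_q(r,\infty)}\le3^n\|\cA\|\sum_{j=0}^n\frac1{N_j}.
\eqno (3.4)
$$

The function $\omega$ is the integrand of (1.4) times a nonincreasing factor.
Such a factor cannot increase the ratio of the integrals over $(s,2s)$ and
$(0,s)$. Hence $\Omega(2s)\le D\Omega(s)$ for $s\ge\delta$.

Let $r>0$ satisfy $\Omega(r)\ge(2D)^n\Omega(2\delta)$. As $\Omega$ is continuous
and strictly increasing, we can define $r=s_0>s_1>\dots>s_{n+1}>0$ by
$$
\Omega(s_j)=(2D)^{-j}\Omega(r).
$$
For $j\le n$ we have $s_j\ge2\delta$, and so
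$\Omega(s_j/2)\ge\Omega(s_j)/D=2\Omega(s_{j+1})$. Thus the intervals
$J_j=(s_{j+1},\,s_j/2)$ are nonempty and separated, and
$$
N_j^{p'}=\Omega(s_j/2)-\Omega(s_{j+1})\ge\Omega(s_{j+1})
\ge(2D)^{-n-1}\Omega(r).
$$
By (3.4),
$$
\|a_kv\|_{L_q(r,\infty)}\,\Omega(r)^{1/p'}
\le(n+1)3^n(2D)^{(n+1)/p'}\|\cA\| .
\eqno (3.5)
$$
If $\delta=0$, every $r>0$ is allowed and the proof is complete.

If $\delta>0$, then $\Omega(r)<(2D)^n\Omega(2\delta)$ for the remaining $r$. The
left side of (3.5) therefore stays bounded for these $r$, provided that
$a_kv\in L_q(\RP)$. Now $a_kv\in L_q(0,1)$ by assumption, and
$a_kv\in L_q(1,\infty)$ by (3.4), applied to any separated intervals in $(0,1)$.
$\square$

\end{document}
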